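\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,latexsym}

\title[Grinenko's theorem on the double Veronese cone]
{A short proof of Grinenko's theorem on the Fano threefold of index 2 and degree 1.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{abstract}
We give a new proof of Grinenko's description of the Mori structures on a
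smooth Fano threefold of index 2 and degree 1. Nadel vanishing on a del Pezzo
surface of degree 1 restricts the position of every maximal singularity after
one blow-up. Corti's inequality then leaves a single configuration, which is
removed by rescaling a Weierstrass equation. The proof needs neither the
classification of divisorial contractions nor the Sarkisov program.
\end{abstract}

\maketitle

\section{Preliminaries.}
\label{sec1}

We work over $\mathbb C$. Throughout, $U$ is a smooth Fano threefold with
$$
\Pic(U)=\ZZ H,\qquad K_U=-2H,\qquad H^3=1,
$$
that is, a double Veronese cone. Degrees of curves are measured by $H$, and
$\mc P$ is the two-dimensional family of curves of degree 1 and arithmetic
genus 1. Each $C\in\mc P$ is the base curve of a pencil $|H-C|$. Blowing up $C$
turns this pencil into a Mori fibration $U_C\to\PP^1$ in del Pezzo surfaces of
degree 1.

A birational map between Mori fibrations with positive-dimensional bases is
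\emph{birational over the base} if it descends to a birational map of the bases.
The set $\mc{MS}(U)$ of \emph{Mori structures} consists of the Mori fibrations
birational to $U$, taken up to such maps, or up to isomorphism when the base
is a point.

\begin{theorem}[Grinenko]
\label{main}
Let $\chi:U\dashrightarrow X$ be a birational map to a Mori fibration
$\pi:X\to Y$. Then either $\chi$ is an isomorphism, or the induced map
$U_C\dashrightarrow X$ is birational over the base for some $C\in\mc P$. Hence
$$
\mc{MS}(U)=\{U\}\cup\{U_C\to\PP^1 : C\in\mc P\}.
$$
Consequently, $U$ is its own only Fano model, it is neither rational nor
birational to a conic bundle, and $\Bir(U)=\Aut(U)$. For general $U$ this
group is $\ZZ_2$.
\end{theorem}

The problem goes back to Iskovskikh \cite{Isk}, who found the maximal curves
on $U$, and to Khashin \cite{Kh}. It was solved by Grinenko in \cite{G3},
building on \cite{G1} and \cite{G2}; see also \cite{G4}. His argument has two
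stages. A linear system on $U$ with a maximal singularity is shown to have a
maximal curve $C\in\mc P$, and then super-maximal singularities, in the sense of
Pukhlikov \cite{Pukh}, are excluded on $U_C$. At both stages the difficulty
lies over the singular points of curves from $\mc P$. In \cite{G3} it is
handled with Kawakita's classification of divisorial contractions to smooth and
$cA_1$ points \cite{Kaw1}, \cite{Kaw2}, followed by a study of many
configurations of infinitely near centers.

We keep the two stages and replace that study by one observation. If $v$ is
\emph{any} maximal singularity over a point with maximal ideal $\mm$, then
$$
v(S)=v(\mm),
$$
where $S$ is a general member of $|H|$ through the point (on $U$), or the
fiber through it (on $U_C$). The reason is that a del Pezzo surface of degree 1
has too few sections to allow a deep multiplier ideal. So after one blow-up
the center of $v$ leaves $S$, and with it the troublesome curve from $\mc P$.
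Since this holds for every $v$, there is no need to pass to an extremal
valuation or to know the singularities of $S$.

No result of \cite{Isk}, \cite{Kh} or of Grinenko's papers is assumed. Section
\ref{sec2} lists the general tools that we quote and proves two local lemmas.
Section \ref{sec3} fixes coordinates. The first stage is carried out in section
\ref{sec4}, and the second in sections \ref{sec5} and \ref{sec6}. The theorem is
deduced in section \ref{sec7}.

\section{Maximal singularities and multiplier ideals.}
\label{sec2}

Let $X$ be a Gorenstein terminal threefold and $\mc D$ a linear system of
Cartier divisors which is mobile, that is, has no fixed components. For a given
$n>0$ we write $D=\frac1nM$ and $D^2=\frac1{n^2}M\cdot M'$, where
$M,M'\in\mc D$ are general. By a valuation $v$ we mean the order of vanishing
along an exceptional divisor over $X$, and $a(v)$ is its discrepancy. It is a
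\emph{maximal singularity} of $D$ if $v(D)>a(v)$.

\medskip
\noindent{\bf Standard facts.} Below, $\Delta$ is an effective $\QQ$-Cartier
divisor.

\begin{itemize}
\item[(F1)] On a smooth variety, $\Delta$ is canonical, and in particular log
canonical, at every point where its multiplicity is at most 1.

\item[(F2)] (Inversion of adjunction, \cite[5.50]{KM}.) Let $S$ be a smooth
divisor on a smooth variety, not contained in $\Delta$. If $\Delta|_S$ is log
canonical at a point of $S$, then so is $S+\Delta$.

\item[(F3)] (Nadel vanishing, \cite[\S9.4]{Laz}.) Let $S$ be a normal
Gorenstein projective surface. For a log resolution $p:S'\to S$ put
$\mc J(S,\Delta)=p_*\mc O(K_{S'/S}-\lfloor p^*\Delta\rfloor)$. If $L$ is
Cartier and $L-K_S-\Delta$ is ample, then $H^1(S,\mc J(S,\Delta)(L))=0$.

\item[(F4)] (Corti's inequality, \cite[theorem 3.12]{Corti}.) Let $E$ be a
smooth surface germ at a smooth point $B\in X$. Suppose that $v$ is centered at
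$B$ and $v(D)>a(v)+\lambda v(E)$, where $\lambda\ge0$. Write $D^2=Z'+Z_E$,
where $Z_E$ collects the components lying in $E$. Then
$$
\mult_BZ'+\theta\mult_BZ_E>4(1+\theta\lambda)
\quad\mbox{for some }0<\theta\le1.
$$
\end{itemize}
The inequality in (F4) may be taken strict because its hypothesis survives a
small increase of $n$. It contains the usual bound $\mult_BD^2>4$, and it gives
$\mult_BD^2>4(1+\lambda)$ whenever $\mult_BZ'\le4$.

\medskip
\noindent{\bf Restriction to a surface.} The next lemma comes from the standard
proof of the restriction theorem for multiplier ideals \cite[\S9.5]{Laz}.

\begin{lemma}
\label{restr}
Let $v$ be a maximal singularity of $D$ centered at a point $B$ of a normal
Cartier divisor $S$ not contained in $D$. Put
$\mc J=\mc J(S,(1-\eps)D|_S)$, where $0<\eps\ll1$. If $f\in\mc O_{X,B}$ and
$f|_S\in\mc J$, then $v(f)\ge v(S)$.
\end{lemma}

\noindent{\bf Proof.} We work near $B$. Put $\Delta=(1-\eps)D$, so that
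$v(\Delta)>a(v)$. Take a log resolution $p:W\to X$ of $S+\Delta$ that realizes
$v$, let $S'$ be the strict transform of $S$, and set
$L=K_{W/X}-p^*S-\lfloor p^*\Delta\rfloor$. By relative Kawamata--Viehweg
vanishing, $R^1p_*\mc O(L)=0$. Hence the ideal $p_*\mc O(L+S')\subset\mc O_X$
maps onto $p_*\mc O_{S'}(L+S')=\mc J$. Choose $f'$ in this ideal with
$f'|_S=f|_S$. Then
$$
v(f')\ge v(S)+\lfloor v(\Delta)\rfloor-a(v)\ge v(S),
$$
and also $v(f-f')\ge v(S)$. \qed

\medskip
\noindent{\bf Valuations of type $(1,1,N)$.} These are the monomial valuations
with weights $(1,1,N)$, $N\ge1$, in some local coordinates $u_1,u_2,u_3$ at a
smooth point. Their discrepancy is $N+1$. If such a valuation $v$ has $v(S)=1$
for a surface $S$, we may take $S=\{u_1=0\}$. We then write $v_S$ for the
monomial valuation on $S$ with weights $(1,N)$. If a curve $C\subset S$ has at
worst a node or an ordinary cusp, then
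\begin{equation}
\label{curve}
v_S(C)\le N+1.
\end{equation}
Indeed, its equation contains one of $u_2,u_3,u_2^2,u_2u_3$, or else both
$u_3^2$ and $u_2^3$, and $\min(2N,3)\le N+1$.

The following argument is modeled on the end of section 5 of \cite{G3}.

\begin{lemma}
\label{point}
Let $B_0\in X$ be a smooth point at which no valuation of type $(1,1,N)$ is
maximal for $D$. Then $\mult_{B_0}D\le2$, and every maximal singularity $v$ over
$B_0$ is centered at a point of the blow-up of $B_0$.
\end{lemma}

\noindent{\bf Proof.} The first claim is the case $N=1$. If the second fails,
there are coordinates with $v(u_1)=v(u_2)\le v(u_3)$ such that $u_2/u_1$ has
non-constant residue at $v$. Choose $u_3$ so that
$N=\lfloor v(u_3)/v(u_1)\rfloor$ is largest. This is possible since
$v(u_3)\le a(v)$ by (F1).

Consider the smooth chart with coordinates $u_1$, $u_2/u_1$, $u_3/u_1^N$. Its
exceptional divisor $E=\{u_1=0\}$ has type $(1,1,N)$, so it is not maximal.
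Therefore $v$ is maximal for the strict transform $D'$ of $D$. Its center is a
curve $\Gamma\subset E$ on which $u_2/u_1$ is not constant, and
$\mult_\Gamma D'>1$. The divisor $nD'|_E$ is given by a weighted form of degree
at most $n(N+1)$. So the form defining $\Gamma$ has degree at most $N$. As it
involves $u_3$, it is $u_3-q(u_1,u_2)$ with $\deg q=N$. Taking this as the new
$u_3$, we get $0<v(u_3/u_1^N)<v(u_1)$, by the choice of $N$.

Now blow up $\Gamma$. The new divisor has type $(1,1,N+1)$, so it is not
maximal either. By the last inequality, the center of $v$ is the intersection of
this divisor with the strict transform of $E$, and the strict transform of $D'$
again has multiplicity greater than 1 there. Thus $\Gamma$ occurs in $D'|_E$
with coefficient greater than 2. This gives $2N<N+1$, which is absurd. \qed

\medskip
\noindent{\bf One blow-up.} Let $B_0\in X$ be a smooth point or a double point
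$u_1u_2=u_3^2+u_4^k$, $k=2,3$. Let $\mm$ be its maximal ideal and
$\delta\in\{1,2\}$ its multiplicity. The blow-up $X_1$ of $B_0$ is smooth along
the exceptional divisor $E$, which is a plane or a normal quadric and has
discrepancy $3-\delta$. The index 1 will mark strict transforms on $X_1$. Put
$\nu=\ord_ED$ and $Z=D^2$.

Let $v$ be centered at $B_0$, with $v(D)>a(v)+\lambda v(\mm)$ and
$\lambda\ge0$. Suppose that $\nu\le3-\delta$, that the center $B_1$ of $v$ on
$X_1$ is a smooth point of $E$, and that $\mult_{B_1}Z_1\le4$. Since
$v(E)=v(\mm)$, we can apply (F4) on $X_1$ with $3-\delta+\lambda-\nu$ in place
of $\lambda$:
\begin{equation}
\label{lower}
\mult_{B_1}D_1^2>4(4-\delta+\lambda-\nu).
\end{equation}
On the other hand, $D_1^2\cdot E=\delta\nu^2$. So the effective cycle
$D_1^2-Z_1$ in $E$ has degree $\mult_{B_0}Z-\delta\nu^2$, and
\begin{equation}
\label{upper}
\mult_{B_1}D_1^2\le\mult_{B_1}Z_1+\mult_{B_0}Z-\delta\nu^2.
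\end{equation}

\section{Geometric constructions.}
\label{sec3}

\noindent{\bf The variety $U$.} It is classical (see \cite[\S2]{Pr} for a
summary) that $U$ is a sextic
$$
w^2=z^3+f_4(x_0,x_1,x_2)z+f_6(x_0,x_1,x_2)
$$
in $\PP(1,1,1,2,3)$. The net $|H|$ has one base point $O=(0:0:0:1:1)$, and
$|2H|$ defines a finite morphism of degree 2. Every member of $|H|$ is normal.
Indeed, if $\{x_0=0\}$ were singular along a curve, the derivative of the
equation in $x_0$ would vanish somewhere on that curve, and $U$ would be
singular there.

The curves from $\mc P$ are the fibers of the projection to $\PP^2$. They are
Weierstrass cubics through $O$, so they are irreducible, smooth at $O$, and have
at most one node or cusp. A point $P\ne O$ lies on exactly one of them, $C_P$.
Intersecting with a general member of $|H|$ through $P$, we get
\begin{equation}
\label{mult}
\mult_P\Gamma\le\deg\Gamma
\end{equation}
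for every point $P$ and irreducible curve $\Gamma$, unless $\Gamma\in\mc P$ and
$P$ is its double point.

\medskip
\noindent{\bf The blow-up of a double point of $C$.} Let $C\in\mc P$ be
singular at $P$. Exactly one member $T$ of $|H-C|$ is singular at $P$, and the
others share a tangent plane. We choose affine coordinates $x=x_1/x_0$,
$y=x_2/x_0$ with
$$
C=\{x=y=0\},\qquad T=\{x=0\},
$$
so that $x\in\mm_P^2$ and $y\notin\mm_P^2$. Let $U_1$ be the blow-up of $P$,
$E_U$ the exceptional plane, and $r\subset E_U$ the line given by that tangent
plane. For any point $B_1\in E_U\setminus r$ and any irreducible curve
$\Gamma\subset U_1$,
\begin{equation}
\label{test}
\mult_{B_1}\Gamma\le(2H-E_U)\cdot\Gamma.
\end{equation}
This is clear for curves in $E_U$. For the strict transform of $C$ both sides
vanish, and for the other curves it follows from (\ref{mult}).

\medskip
\noindent{\bf The del Pezzo fibrations.} The variety $V=U_C$ is the total
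space of the pencil $|H-C|$. Let $F$ be a fiber and $G\cong C\times\PP^1$ the
exceptional divisor. Then
$$
F\sim H-G,\qquad -K_V\sim H+F,\qquad H^3=H^2\cdot F=1,\qquad F^2=0.
$$
If $C$ is smooth, so is $V$. Otherwise $V$ has one singular point. It lies over
$P$ in the chart $x=ty$, on the fiber $\{t=0\}\cong T$. Since $x\in\mm_P^2$
restricts to the equation of $C$ on $\{y=0\}$, it is a double point as in
section \ref{sec2}, with $k=2$ for a node and $k=3$ for a cusp. Thus $V$ is
terminal. Its class group is generated by the Cartier divisors $H$ and $G$, so
$V\to\PP^1$ is a Mori fibration.

\section{Excluding maximal singularities on $U$.}
\label{sec4}

Let $\mc D\subset|dH|$, $d\ge2$, be mobile, with general member $M$. Here
$n=d/2$, so $D\sim_\QQ2H$ and $\deg D^2=4$.

\medskip
\noindent{\bf Curves.} Let $\Gamma\notin\mc P$ be an irreducible curve and
$\mu=\mult_\Gamma M$. We show that $2\mu\le d$. The curves $C_P$,
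$P\in\Gamma\setminus\{O\}$, sweep out a surface, so a general one is not
contained in $M$. If $O\in\Gamma$, then $d=M\cdot C_P\ge2\mu$.

Let $O\notin\Gamma$. Take such a $C_P$ and a general point $P'\in C_P$. Write
$P$ and $P'$ with the same $x_i$, and choose a linear form $\ell(x_0,x_1,x_2)$
with
$$
w(P')-w(P)=\ell(P)\,(z(P')-z(P)).
$$
On the normalization $\tilde\Gamma$, the coordinates $x_i,z,w$ are sections of
$L,L^2,L^3$, where $L$ is the pull-back of $\mc O(H)$. In the total space of
$L^2$, with fiber coordinate $\zeta$, consider the curve
$$
(w+\ell\zeta)^2=(z+\zeta)^3+f_4\cdot(z+\zeta)+f_6.
$$
It is finite over $\tilde\Gamma$. Let $R$ be the normalization of a component
through a point over $P$ with $\zeta=z(P')-z(P)\ne0$. The morphisms
$(x_i:z:w)$ and $(x_i:z+\zeta:w+\ell\zeta)$ from $R$ to $U$ agree modulo
$\zeta$. The first has image $\Gamma$, and the image of the second contains
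$P'\notin M$. So the equation of $M$ pulls back under the second to a non-zero
section of $L^d$ on $R$, which by Taylor's formula is divisible by $\zeta^\mu$.
Comparing degrees, we get $2\mu\le d$.

\medskip
\noindent{\bf Points.} Assume now that $\mult_\Gamma D\le1$ for every curve
$\Gamma$, and that $D$ has a maximal singularity. By (F1) its center is a point
$P$, and $\mult_PD^2>4$ by (F4). By (\ref{mult}), $P$ is the double point of a
curve $C\in\mc P$. Let $S\in|H-C|$ be general.

\smallskip
\noindent{\it Step 1: $v(S)=v(\mm_P)$ for every maximal $v$ over $P$.} The
coefficient of $C$ in $D|_S$ is $\mult_CD\le1$. By Bertini's theorem the other
coefficients equal $1/n\le1$. Hence $\mc J=\mc J(S,(1-\eps)D|_S)$ defines a
finite subscheme. Since $H|_S-K_S-(1-\eps)D|_S\sim_\QQ2\eps H|_S$, (F3) shows
that $H^0(S,\mc O(H))$ maps onto $\mc O_{S,P}/\mc J$. By lemma \ref{restr},
for each $f\in\mm_P$ there are constants with
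$$
v(f-c_0-c_1x-c_2y)\ge v(S)=\min(v(x),v(y)).
$$
Then $c_0=0$ and $v(f)\ge v(S)$.

\smallskip
\noindent{\it Step 2: no valuation $v$ of type $(1,1,N)$ at $P$ is maximal.}
Otherwise $v(S)=1$ by step 1. Let $E$ be the exceptional divisor of the
corresponding weighted blow-up, so $E^3=1/N$. The class
$\Theta=(1+\frac1N)H-E$ is nef. Indeed, it is positive on curves in $E$. The
strict transform of $C$ meets $E$ with degree $v_S(C)/N\le1+\frac1N$, by
(\ref{curve}). Any other curve is not contained in the strict transform of a
general $S$, whose class is $H-E$. Intersecting $\Theta$ with the strict
transforms of $D$ and $T$, which have no common component, we find
$$
2\left(1+\frac1N\right)-\frac{v(D)v(T)}N\ge0.
$$
As $v(T)\ge2$, this gives $v(D)\le N+1$, a contradiction.

\smallskip
\noindent{\it Step 3.} By lemma \ref{point} and step 1, $\nu=\mult_PD\le2$, and
our maximal singularity is centered on $U_1$ at a point $B_1\in E_U\setminus r$.
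The strict transform of $C$ misses $B_1$, so $\mult_{B_1}Z_1\le4$ for $Z=D^2$,
by (\ref{mult}). Now (\ref{lower}) and (\ref{test}) give
$$
4(3-\nu)<\mult_{B_1}D_1^2\le(2H-E_U)\cdot D_1^2=8-\nu^2,
$$
that is, $(\nu-2)^2<0$. This contradiction establishes the following.

\begin{proposition}
\label{Uprop}
Let $\mc D\subset|dH|$, $d\ge2$, be mobile. Either $(U,\frac2d\mc D)$ is
canonical, or $\mult_C\mc D>d/2$ for some $C\in\mc P$.
\end{proposition}

\section{Excluding super-maximal singularities over smooth points.}
\label{sec5}

Let $\mc D\subset|dH|$ be mobile, and suppose that $\mu=\mult_C\mc D$ satisfies
$d/2<\mu<d$ for some $C\in\mc P$. Put $n=d-\mu$ and $m=(2\mu-d)/n>0$. From now
on $D$ is $\frac1n$ times the strict transform of a general member on $V=U_C$,
and $Z=D^2$. Thus $\mu=(1+m)n$, $d=(2+m)n$, and
$$
D\sim_\QQ-K_V+mF,\qquad F\cdot Z=1,\qquad H\cdot Z=3+2m.
$$
For a fiber $F$, let $Z_F$ be the part of $Z$ lying in $F$.

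Following \cite{Pukh}, in the form given in \cite{Corti}, we call valuations
$v_1,\ldots,v_s$ centered in distinct fibers $F_1,\ldots,F_s$ a
\emph{super-maximal collection} if
$$
v_i(D)>a(v_i)+\lambda_iv_i(F_i)
$$
for some rational $\lambda_i\ge0$ with $\sum\lambda_i=m$. Our aim is to show
that none exists.

\medskip
\noindent{\bf The position of the center.} Every curve $\Gamma$ on $V$ has
$\mult_\Gamma D\le1$. For horizontal curves this follows from $F\cdot Z=1$, and
for vertical ones from $D\cdot F\cdot H=1$. So any maximal singularity $v$ is
centered at a point $B_0$, possibly singular on $V$. Let $\mm$ be its maximal
ideal and $F$ the fiber through it.

The divisor $D|_F\sim_\QQ-K_F$ has degree 1, so $\mc J=\mc J(F,(1-\eps)D|_F)$
defines a finite subscheme. By (F3) with $L=0$, the constants map onto
$\mc O_F/\mc J$. Hence the stalk of $\mc J$ at $B_0$ contains the maximal ideal,
and lemma \ref{restr} gives
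\begin{equation}
\label{fiber}
v(F)=v(\mm).
\end{equation}

Let $V_1$ be the blow-up of $B_0$, $E$ its exceptional divisor, and $B_1$ the
center of $v$ on $V_1$. By (\ref{fiber}), $B_1$ is not contained in the strict
transform of $F$. The horizontal part of $Z$ has multiplicity at most
$F\cdot Z=1$ at $B_0$, and a curve in $F$ has multiplicity at most twice its
degree. So, if $B_1$ is a point, then
\begin{equation}
\label{bounds}
\mult_{B_1}Z_1\le1,\qquad \mult_{B_0}Z\le1+2\deg Z_F.
\end{equation}

\medskip
\noindent{\bf Smooth points.} Suppose that $V$ is smooth at $B_0$. Take
$C'\in|-K_F|$ through $B_0$; it is a curve from $\mc P$. Write
$D|_F=cC'+\Omega$, where $\Omega$ does not contain $C'$. Then
$\mult_{B_0}\Omega\le\Omega\cdot C'=1-c$. A maximal valuation $v'$ of type
$(1,1,N)$ at $B_0$ would have $v'(F)=1$ by (\ref{fiber}), and (\ref{curve})
would give
$$
v'(D)\le v'_F(D|_F)\le c(N+1)+(1-c)N\le N+1.
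$$
So there is none. By lemma \ref{point}, $\nu\le2$ and $B_1$ is a point. If
$v(D)>a(v)+\lambda v(F)$ with $\lambda\ge0$, then (\ref{lower}), (\ref{upper})
and (\ref{bounds}) yield
$$
2+2\deg Z_F>\nu^2+4(3+\lambda-\nu)\ge8+4\lambda.
$$
We record the outcome.

\begin{proposition}
\label{Vprop}
If $v$ is centered at a smooth point of $V$ on a fiber $F$, and
$v(D)>a(v)+\lambda v(F)$ with $\lambda\ge0$, then $\deg Z_F>3+2\lambda$.
\end{proposition}

\section{Excluding super-maximal singularities over the double point.}
\label{sec6}

Keep the notation of section \ref{sec5}. Let $B_0$ be the singular point of $V$,
so $F=\{t=0\}$, and let $v(D)>a(v)+\lambda v(F)$ with $\lambda\ge0$.

As in \cite{G3}, we test $D$ against a general member of $|-2K_F|$ through
$B_0$. This curve has degree 2 and is singular at $B_0$, so
$\nu=\ord_ED\le1$. Hence $v$ is maximal for $D_1$ on the smooth threefold $V_1$,
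and $\mult_{B_1}D_1>1$. A line on the quadric $E$ meets $D_1$ with degree $\nu$,
so every line meeting $B_1$ lies in $D_1$. There can be only finitely many such
lines. Therefore $B_1$ is a point, and it is not the vertex of $E$.

Now (\ref{lower}), (\ref{upper}) and (\ref{bounds}) yield
$$
2+2\deg Z_F>2\nu^2+4(2+\lambda-\nu)\ge6+4\lambda,
$$
so $\deg Z_F>2+2\lambda$. Since $H$ is nef, the sum of $\deg Z_{F}$ over all
fibers is at most $3+2m$. Together with proposition \ref{Vprop}, this shows
that a super-maximal collection must consist of a single valuation $v$,
centered at $B_0$, with
\begin{equation}
\label{super}
v(D)>a(v)+mv(t).
\end{equation}
By (\ref{fiber}), $v(y)\ge v(t)$. We treat equality and strict inequality
separately.

\medskip
\noindent{\bf The case A: $v(y)=v(t)$.} Here $B_1$ lies in the chart of $V_1$
where $y$ generates $\mm$. Since $t/y=x/y^2$ and $x\in\mm_P^2$, near $E$ this
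is also the chart of $U_1$ where $y$ generates $\mm_P$. So we may regard $B_1$
as a point of $E_U\setminus r$. (The same passage to $U_1$ is made in
\cite[section 6]{G3}.)

The image $D_U\sim_\QQ(2+m)H$ of $D$ on $U$ has multiplicity $1+m+\nu$ at $P$.
Let $D'$ be its strict transform on $U_1$. The equation of $nD_U$ lies in
$(x,y)^\mu$, and both $x$ and $y$ vanish at least twice along the exceptional
divisor over $r$. Hence $\mult_PD_U+\mult_rD'\ge2(1+m)$, that is,
$\mult_rD'\ge1+m-\nu\ge0$. Apply (\ref{test}) to the effective cycle
$D'^2-(1+m-\nu)^2r$, which coincides with $D_1^2$ near $B_1$. With
(\ref{lower}) we obtain
\begin{align*}
4(2+m-\nu)<\mult_{B_1}D_1^2
&\le2(2+m)^2-(1+m+\nu)^2-(1+m-\nu)^2\\
&=6+4m-2\nu^2.
\end{align*}
This says that $2(\nu-1)^2<0$, a contradiction.

\medskip
\noindent{\bf The case B: $v(y)>v(t)$.}

\smallskip
\noindent{\it Step 1: the values of the coordinates.} Let $e\subset E$ be a line
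through $B_1$, and write $D_1|_E=\beta e+\Omega$, where $\Omega$ does not contain
$e$. Since $\nu\le1$, we have $\Omega\cdot e\le1$, and $e+\Omega$ is log canonical
at $B_1$ by (F2). Moreover, $\beta\le1$ if $E$ is smooth, and $\beta\le2$ if $E$
is a cone. So at $B_1$ the ideal $\mc J(E,(1-\eps)D_1|_E)$ is trivial in the
first case, and contains the equation of $e$ in the second. Lemma \ref{restr},
applied to $E\subset V_1$ and $f=1$, rules out the first case.

Thus $C$ is cuspidal, and $f_4$ and $f_6$ vanish at $x=y=0$. As $U$ is smooth, we
may assume that the linear part of $f_6$ is $x$. The equation of $V$ becomes
$$
w^2=z^3+yt',\qquad
t'=t+\alpha z+\alpha'y+(\mbox{terms of degree $\ge2$ in }t,y,z).
$$
The cone $E\subset\PP^3$ is $w^2=y(t+\alpha z+\alpha'y)$. The point $B_1$ has
homogeneous coordinates $t\ne0$, $y=w=0$, and is not the vertex. So
$v(t')=v(t)$, and $w/t$ is a local equation of $e$ on $E$. Lemma \ref{restr}
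gives $v(w/t)\ge v(E)=v(t)$. Also $v(z)\ge v(t)$ by (\ref{fiber}). Choose
positive integers $p,q$ with
$$
\min\left(\frac{v(z)}2,\frac{v(w)}3\right)=\frac pq\,v(t).
$$
Then $2p\ge q$, and the equation of $V$ gives $v(y)\ge\frac{6p-q}q\,v(t)$.

\smallskip
\noindent{\it Step 2: rescaling.} We make a ramified version of the fiberwise
transformations studied in \cite{G0} and \cite{Park}:
$$
t=\tau^q,\qquad y=\tau^{6p-q}\hat y,\qquad z=\tau^{2p}\hat z,\qquad
w=\tau^{3p}\hat w.
$$
Dividing the equation by $\tau^{6p}$, we get a hypersurface
$\hat V\subset\mathbb A^4$ with a morphism to $V$. The divisor
$\hat F=\{\tau=0\}$ on it is the smooth surface
$$
\hat w^2=\hat z^3+\hat y(1+\hat\alpha\hat z),
$$
where $\hat\alpha=\alpha$ if $2p=q$, and $\hat\alpha=0$ otherwise. Since
$$
\frac{dt\wedge dy\wedge dz}{w}=
q\,\tau^{5p-1}\,\frac{d\tau\wedge d\hat y\wedge d\hat z}{\hat w},
$$
we have $K_{\hat V/V}=(5p-1)\hat F$. Extend $v$ to the function field of
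$\hat V$. By step 1, the extension has a center on $\hat V$, which lies in
$\hat F$ and is not the origin.

\smallskip
\noindent{\it Step 3: the equation of $D$.} Let $\phi_j$, $j=0,2,3,\ldots$, be
the monomial $z^k$ or $z^kw$ of weight $j$. A member of $\mc D$ has an affine
equation $\sum c_j(x,y)\phi_j$ with $\deg c_j\le d-j$. The $\phi_j$ are linearly
independent on $C$, so $\mu$ is the least order of the $c_j$ at the origin. Put
$x=ty$ and divide by $y^\mu$. The resulting equation $g$ of $nD$ is a combination
of monomials $t^by^i\phi_j$ with $i+j\le n$, and at least one of them has $i=0$
and $b\le\mu$. Taking out the least power of $\tau$, we get
$$
g=\tau^\omega\hat g,\qquad \omega\le q\mu+pn,
$$
where $\hat g|_{\hat F}$ is a non-zero combination of the $\hat y^i\hat\phi_j$
with $i+j\le n$.

The divisor $\frac1n\Div\hat g|_{\hat F}$ is log canonical at every point $Q$ of
$\hat F$ other than the origin. To see this, let $\Gamma=\{\hat y=c\}$ be the
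Weierstrass cubic through $Q$. It has at worst a node at $Q$, so it is log
canonical there. Write $\hat g|_{\hat F}=(\hat y-c)^lh$, where $h|_\Gamma$ is a
non-zero combination of the $\hat\phi_j$ with $j\le n-l$. Then $h$ has at most
$n-l$ zeros on $\Gamma$, so $\mult_Qh\le n-l$. The claim follows from (F1), since
log canonicity is preserved by convex combinations.

\smallskip
\noindent{\it Step 4.} By (F2), $\hat F+\frac1n\Div\hat g$ is log canonical at
the generic point of the center of $v$. By the ramification formula
(cf.\ \cite[5.20]{KM}), the log discrepancy of the extended valuation on $\hat V$
is $a(v)+1-v(K_{\hat V/V})$. Hence
$$
a(v)+1-(5p-1)v(\tau)\ge v(\tau)+v(D)-\frac\omega n\,v(\tau).
$$
Using $\omega/n\le q(1+m)+p$ and $2p\ge q$, we conclude that
$$
a(v)+1-v(D)\ge\bigl(4p-q(1+m)\bigr)v(\tau)\ge v(t)-mv(t).
$$
As $v(t)\ge1$, this contradicts (\ref{super}). Both cases are excluded, and we
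arrive at the result of the second stage.

\begin{proposition}
\label{Vsing}
The divisor $D$ on $V$ has no super-maximal collection.
\end{proposition}

\section{Conclusion.}
\label{sec7}

Theorem \ref{main} now follows by the usual Noether--Fano argument, which we
include. Choose a very ample system $|-n'K_X+\pi^*L|$ on $X$, with $L$ ample on
$Y$, and let $\mc D\subset|dH|$ be its strict transform on $U$. Since $\mc D$
defines a birational map, $d\ge2$ and $\mult_C\mc D<d$ for all $C\in\mc P$.

If $(U,\frac2d\mc D)$ is canonical, put $V=U$ and $n=d/2$. Otherwise proposition
\ref{Uprop} provides a curve $C$, and we take $V=U_C$ and $n$ as in section
\ref{sec5}. Let $p:W\to V$ and $q:W\to X$ be a common resolution, $M$ the strict
transform on $W$ of a general member of $\mc D$, and $\Lambda=K_W+\frac1nM$. Then
\begin{align}
\label{first}
\Lambda&=p^*(K_V+D)+\sum\bigl(a(E_j)-\ord_{E_j}D\bigr)E_j,\\
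\label{second}
\Lambda&\sim_\QQ\left(\frac1n-\frac1{n'}\right)M+\frac1{n'}\,q^*\pi^*L+K_{W/X}.
\end{align}
Here the $E_j$ are the $p$-exceptional divisors. As $X$ is terminal, $K_{W/X}$ is
effective and contains every $q$-exceptional divisor.

The class $\Lambda$ is $\QQ$-effective. For $V=U$ this is clear from
(\ref{first}). For $V=U_C$, let $\lambda_F\ge0$ be the least number such that
adding $\lambda_Fp^*F$ to the sum in (\ref{first}) removes its negative
coefficients over the fiber $F$. If $\sum\lambda_F>m$, then decreasing the
positive $\lambda_F$ produces a super-maximal collection. So
$\sum\lambda_F\le m$ by proposition \ref{Vsing}, and the claim follows from
$K_V+D\sim_\QQ mF$. Pushing (\ref{second}) to $X$ and restricting to a general
fiber of $\pi$, we get $n\le n'$.

Let $\Gamma$ be a general complete intersection curve in $U$ if $V=U$, and a
general hyperplane section of a general fiber if $V=U_C$. It lifts to $W$
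without meeting the $E_j$, so $\Lambda\cdot\Gamma=0$. All three terms of
(\ref{second}) are non-negative on $\Gamma$. Therefore
$q^*\pi^*L\cdot\Gamma=0$, and $\Gamma$ meets no $q$-exceptional divisor.

Let $V=U$. Then $\Gamma$ meets every divisor on $U$. So $Y$ is a point, and every
$q$-exceptional divisor is $p$-exceptional. Both $U$ and $X$ have Picard number
1, so $p$ and $q$ contract the same number of divisors. Thus $\chi$ is an
isomorphism in codimension 1 between Fano varieties, hence an isomorphism.

Let $V=U_C$. The image on $X$ of a general fiber $F$ is a non-zero effective
divisor of degree 0 on $q(\Gamma)$, so $Y$ is not a point. Since
$q^*\pi^*L\cdot\Gamma=0$, the divisors on $V$ that define the map to $Y$ are sums
of fibers. So this map factors through a dominant map $\PP^1\to Y$, which is
birational because $\pi$ has connected fibers. This proves the first assertion
of the theorem.

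Taking $X=U$ and $X=\PP^3$, we see that $\Bir(U)=\Aut(U)$ and that $U$ is not
rational. Every conic bundle is birational to a Mori fibration over a surface
\cite{Sar}, so $U$ is birational to none. Finally, an automorphism of $U$ acts on
the graded ring of $H$ and preserves the Weierstrass equation. It is therefore
a linear change of the $x_i$ combined with $(z,w)\mapsto(c^2z,c^3w)$. For general
$U$ the quartic $\{f_4=0\}$ has no non-trivial automorphisms, so we may take the
linear change to be the identity. Then $c^4=c^6=1$, and $\Aut(U)$ is generated
by $w\mapsto-w$. \qed

\begin{thebibliography}{99}

\bibitem{Corti} A.~Corti, {\it Singularities of linear systems and 3-fold
birational geometry}, in: Explicit birational geometry of 3-folds, London Math.
Soc. Lecture Note Ser. {\bf 281} (2000), 259--312.

\bibitem{G0} M.~Grinenko, {\it Gorenstein models of del Pezzo surfaces of degree
1 over Dedekind schemes}, arXiv:math/0003153.

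\bibitem{G1} M.~Grinenko, {\it Birational properties of pencils of del Pezzo
surfaces of degrees 1 and 2}, Sb. Math. {\bf 191} (2000), 633--653.

\bibitem{G2} M.~Grinenko, {\it On a double cone over a Veronese surface}, Izv.
Math. {\bf 67} (2003), 421--438.

\bibitem{G3} M.~Grinenko, {\it Non-rationality of a three-dimensional Fano
variety of index 2 and degree 1}, arXiv:math/0304321.

\bibitem{G4} M.~Grinenko, {\it Mori structures on a Fano threefold of index 2
and degree 1}, Proc. Steklov Inst. Math. {\bf 246} (2004), 103--128.

\bibitem{Isk} V.~Iskovskikh, {\it Birational automorphisms of three-dimensional
algebraic varieties}, J. Soviet Math. {\bf 13} (1980), 815--868.

\bibitem{Kaw1} M.~Kawakita, {\it Divisorial contractions in dimension three
which contract divisors to smooth points}, Invent. Math. {\bf 145} (2001),
105--119.

\bibitem{Kaw2} M.~Kawakita, {\it Divisorial contractions in dimension three
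which contract divisors to compound $A_1$ points}, Compositio Math. {\bf 133}
(2002), 95--116.

\bibitem{Kh} S.~Khashin, {\it Birational automorphisms of the Veronese double
cone of dimension three}, Vestnik Moskov. Univ. Ser. 1 Mat. Mekh. (1984), no.~1,
13--16.

\bibitem{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, {\it Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{Park} J.~Park, {\it A note on del Pezzo fibrations of degree 1},
arXiv:math/0104134.

\bibitem{Pr} Yu.~Prokhorov, {\it Double Veronese cones with singularities},
arXiv:2605.11932.

\bibitem{Pukh} A.~Pukhlikov, {\it Birational automorphisms of algebraic
threefolds with a pencil of del Pezzo surfaces}, Izv. Math. {\bf 62} (1998),
115--155.

\bibitem{Sar} V.~Sarkisov, {\it On conic bundle structures}, Math. USSR Izv.
{\bf 20} (1983), 355--390.

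\end{thebibliography}

\end{document}
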